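\documentclass[11pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{The Threshold for Absolute Convergence in\\Divide-and-Conquer Recurrences and Digital Sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\setlength{\parskip}{.1in}\setlength{\parindent}{0in}
\noindent Cheung, Flajolet, Golin and Lee solved a multidimensional divide-and-conquer recurrence and two families of weighted digital sums exactly, in terms of absolutely convergent Fourier series. We locate the threshold at which such formulae cease to exist.

A $q$-regular sequence splits into components $X_\lambda$, one for each eigenvalue of $X(n)\mapsto X(qn)$. Let $R_\lambda$ be the exponential growth rate of the $\ell^2$ norm of the differences of $X_\lambda$ over $q^m\le n<q^{m+1}$. The Fourier series of $X_\lambda$ converge absolutely if $R_\lambda<|\lambda|$. Our main result is that they do not if $R_\lambda>|\lambda|$, for every sequence with a triangular linear representation. For a subclass we also settle $R_\lambda=|\lambda|$.

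For example, write $n=2^{i_1}+\cdots+2^{i_k}$ with $i_1>\cdots>i_k$. The average of $\sum_t t^Mz^t2^{i_t}$ has an exact formula with absolutely convergent Fourier series for $z\neq0$ inside the half-disc $\Re z>0$, $|z|<\sqrt{15}$, and has none outside its closure.
\end{abstract}

\section{Introduction}

Cheung, Flajolet, Golin and Lee \cite{CFGL} (see also \cite{CG}) showed that three kinds of functions from the analysis of algorithms satisfy identities
\begin{equation}\label{eq:form}
X(n)=\sum_{\lambda\neq0}\sum_{k}n^{\log_q\lambda}(\log_qn)^k\,\Phi_{\lambda,k}(\log_qn)\qquad(n\ge1),
\end{equation}
with $q=2$. The sums are finite, and each $\Phi_{\lambda,k}$ has period one and an absolutely convergent Fourier series. We call such an identity an \emph{absolutely convergent formula}. This paper asks when one exists. We first describe the answer for the three problems of \cite{CFGL}, with their parameters set free.

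\medskip\noindent\underline{(A) Multidimensional Divide-and-Conquer:}\\
For complex $\alpha,\beta$ put $f^1=0$, $f^k_1=0$ and
\begin{equation}\label{eq:mdc}
f^k_n=\alpha f^k_{\lfloor n/2\rfloor}+\beta f^k_{\lceil n/2\rceil}+f^{k-1}_n+n-1\qquad(n,k\ge2).
\end{equation}
The case $\alpha=\beta=1$ is treated in \cite{CFGL}. We show that an absolutely convergent formula exists if $\Re(\alpha\bar\beta)>0$ and $|\alpha+\beta|>\sqrt2$. For $\alpha\ne\beta$ and $\alpha+\beta\notin\{0,1,2\}$, none exists if $\Re(\alpha\bar\beta)<0$ or $|\alpha+\beta|\le\sqrt2$.

\medskip\noindent\underline{(B) Digital Sums Weighted by Position:}\\
Let $w(t)=p(t)z^t$, where $p\ne0$ is a polynomial and $z\neq0$ is complex. If $n$ has binary digits $b_t$, put
$$S_w(n)=\sum_tw(t)b_t2^t,\qquad TS_w(n)=\frac1n\sum_{j<n}S_w(j).$$
The case $z=1$ is treated in \cite{CFGL}. We show that $TS_w$ has an absolutely convergent formula if and only if $|z|>2^{-3/2}$.

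\medskip\noindent\underline{(C) Digital Sums Weighted by Rank:}\\
For $n=2^{i_1}+\cdots+2^{i_k}$ with $i_1>\cdots>i_k$, put
$$W_w(n)=\sum_{t=1}^kw(t)2^{i_t},\qquad TW_w(n)=\frac1n\sum_{j<n}W_w(j).$$
The final theorem of \cite{CFGL} is the case $z=1$. We show that $TW_w$ has an absolutely convergent formula if $\Re z>0$ and $|z|<\sqrt{15}$, and has none if $\Re z<0$ or $|z|>\sqrt{15}$.

\medskip
All three results come from one criterion. Let $X$ be $q$-regular, let $X_\lambda$ be its component in the generalized $\lambda$-eigenspace of $X(n)\mapsto X(qn)$, and put
\begin{equation}\label{eq:R}
R_\lambda=\limsup_{m\to\infty}\Big(\sum_{q^m\le n<q^{m+1}}|X_\lambda(n+1)-X_\lambda(n)|^2\Big)^{1/2m}.
\end{equation}
The number $R_\lambda^2$ is the spectral radius of an explicit matrix. We prove the following.
\begin{itemize}
\item If $R_\lambda<|\lambda|$, all $\Phi_{\lambda,k}$ have absolutely convergent Fourier series (Theorem~\ref{thm:suff}).
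\item If $R_\lambda>|\lambda|$ and $X$ has a triangular linear representation, some $\Phi_{\lambda,k}$ does not (Theorem~\ref{thm:main}). This is the main result.
\item For the subclass of \emph{flat} sequences, $R_\lambda<|\lambda|$ is necessary and sufficient (Theorem~\ref{thm:flat}).
\end{itemize}
We do not settle $R_\lambda=|\lambda|$ for all triangular sequences, and we do not prove the converse for non-triangular ones.

Dumas \cite{Du} and Heuberger and Krenn \cite{HK} gave expansions of the shape (\ref{eq:form}), in general with an error term, for sums of arbitrary regular sequences; see also \cite{HKL}. If $R_\infty$ is the joint spectral radius of the representation and $|\lambda|>R_\infty$, then \cite{HK} gives pointwise convergent Fourier series and every H\"older exponent below $\log_q(|\lambda|/R_\infty)$. Bernstein's theorem \cite[Ch.~VI]{Zy} then gives absolute convergence for $|\lambda|>\sqrt q\,R_\infty$. Hwang, Janson and Tsai \cite{HJT} obtained exact identities for recurrences with positive $\alpha,\beta$. When a H\"older fluctuation also has bounded variation, Zygmund's theorem \cite[Ch.~VI]{Zy} applies. Grabner and Hwang \cite{GH} proved absolute convergence for moments of digit sums, and exact formulae for geometric positional weights appear in \cite{Mi,CCW}.

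Theorem~\ref{thm:suff} adapts the computation of Sobolev regularity by a spectral radius, due to Eirola \cite{Ei} and Villemoes \cite{Vi}. We know of no earlier general converse. The difficulty is that a rough function can have an absolutely convergent Fourier series if its spectrum is sparse, as Weierstrass functions do. We must show that passing from $n$ to $\log n$ destroys sparsity.

Our approach is to study the Mellin transform of a digital exponential sum in position and frequency at once. The digits make the resulting distribution overlap with many sheared copies of itself, and an entropy argument shows that it must then be spread out. The multiscale use of entropy is in the spirit of Hochman and Shmerkin \cite{HS} and Hochman \cite{Ho}. Conditioning to gain near-independence is a known device; see for instance \cite{RT}.

\section{Background}

We write $e(x)=e^{2\pi ix}$, and $A\ll B$ for $A=O(B)$.

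\subsection{Regular Sequences}

Fix $q\ge2$. Sequences are complex and indexed by $n\ge1$. Put $E_rX(n)=X(qn+r)$ for $0\le r<q$, and $\Delta X(n)=X(n+1)-X(n)$. Let $\cK(X)$ be the smallest vector space that contains $X$ and is invariant under every $E_r$.

\begin{Definition}
$X$ is \emph{regular} \cite{AS} if $\dim\cK(X)<\infty$. It is \emph{triangular} if, moreover, the $E_r$ are simultaneously triangularizable on $\cK(X)$. Each diagonal position then gives a \emph{character} $\chi=(\chi_0,\dots,\chi_{q-1})$. A triangular sequence is \emph{flat} if each character is constant or has at most one non-zero entry.
\end{Definition}

These three properties pass to members of $\cK=\cK(X)$. They pass to $\Delta X$, because $E_r\Delta=E_{r+1}-E_r$ for $r<q-1$ and $E_{q-1}\Delta=\Delta E_0+E_0-E_{q-1}$. Indeed, $\cK+\Delta\cK$ is invariant, and its new characters have at most one non-zero entry. They also pass to the partial sums $\mathsf Sf(n)=\sum_{1\le j<n}f(j)$. Here $E_r\mathsf Sf-\mathsf S\sum_sE_sf$ lies in $\cK$ up to a constant, so the new characters are constant.

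\subsection{The Exact Formula}

Let $X$ be regular. Decompose $X=X_0+\sum_{\lambda\ne0}X_\lambda$ into generalized eigenvectors of $E_0$ on $\cK(X)$. Fix $\lambda\ne0$, and let $D$ bound the dimensions of $\cK(X)$ and $\cK(\Delta X_\lambda)$.

Since $E_0$ is invertible on the $\lambda$-component, $F(n/q^j)=(E_0^{-j}X_\lambda)(n)$ extends $X_\lambda$ to the positive $q$-adic rationals. For each $x$, the map $m\mapsto\lambda^{-m}F(q^mx)$ is a polynomial on $\mathbb Z$ of degree less than $D$. Expanding it in powers of $m+\log_qx$ gives
\begin{equation}\label{eq:F}
F(x)=x^{\log_q\lambda}\sum_{k<D}(\log_qx)^k\Phi_{\lambda,k}(\log_qx),
\end{equation}
with unique functions $\Phi_{\lambda,k}$ of period one, defined on a dense set. Conversely, every term of (\ref{eq:form}) is a generalized eigenvector of $E_0$. So (\ref{eq:form}) can hold only if $X_0=0$, and only with these $\Phi_{\lambda,k}$.

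\begin{Definition}
For $0\le\theta<\frac12$, $X_\lambda$ is \emph{$\theta$-summable} if each $\Phi_{\lambda,k}$ is the restriction of a series $\sum_jc_je(ju)$ with $\sum_j(1+|j|)^\theta|c_j|<\infty$.
\end{Definition}

Thus $X$ has an absolutely convergent formula if and only if $X_0=0$ and every $X_\lambda$ with $\lambda\neq0$ is $0$-summable.

Put $F_i(x)=F(q^ix)$. Lagrange interpolation gives, for $m\in\mathbb Z$,
\begin{equation}\label{eq:lag}
F_m=\sum_{0\le i<D}c_i(m)F_i,\qquad c_i(m)\ll(1+|m|)^D|\lambda|^m.
\end{equation}
It also expresses each $\Phi_{\lambda,k}(\log_qx)$ as a combination of $F_0(x),\dots,F_{D-1}(x)$ with smooth coefficients.

\subsection{The Quadratic Growth Rate}

Put $R=R_\lambda$ and $\cY=\cK(\Delta X_\lambda)$. Let $\ba(n)$ be the column vector formed by a basis of $\cY$, so that $\ba(qn+r)=A_r\ba(n)$. The vectors $\ba(n)$ span the whole space. Put $\cE=\sum_rA_r\otimes\bar A_r$.

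\begin{Lemma}\label{lem:Y}
The space $\cY$ is spanned by the sequences $n\mapsto F_i(n+x)-F_i(n)$, for $i\in\mathbb Z$ and $q$-adic $x\in[0,1]$. The spectral radius of $\cE$ is $R^2$. If $\Delta X_\lambda$ is triangular, then $R=\max\|\chi\|_2$ over its characters.
\end{Lemma}
\begin{proof}
The span contains $\Delta X_\lambda$. It is invariant because $F_i(qn+r+x)=F_{i+1}(n+\frac{r+x}q)$. Conversely, $\Delta E_0=(\sum_rE_r)\Delta$ and (\ref{eq:lag}) give $\Delta F_i\in\cY$, and
$$F_i(n+r/q^j)-F_i(n)=\sum_{0\le s<r}\Delta F_{i-j}(q^jn+s).$$

Each basis sequence is a combination of sequences $\Delta X_\lambda(q^jn+r)$. Hence $R^2$ is the growth rate of $\sum_{q^m\le n<q^{m+1}}\|\ba(n)\|^2$, and therefore of $\sum\|A_{r_1}\cdots A_{r_m}\|^2$, summed over all words. In the Hilbert--Schmidt norm the last sum is a sum of entries of $\cE^m$, and it dominates every entry. In the triangular case the eigenvalues of $\cE$ are the inner products of pairs of characters.
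\end{proof}

If $F$ extends continuously, then $F_i(n+x)-F_i(n)=\varphi_i(x)\ba(n)$ for all real $x\in[0,1]$, with continuous row vectors $\varphi_i$. So the constants and the functions $F_i(n+\cdot)$ span a finite-dimensional space $\mathcal V\subset C[0,1]$.

\subsection{The Mellin Transform}\label{sec:mellin}

For $g\in L^2(0,\infty)$ put $\tilde g(u)=e^{u/2}g(e^u)$ and
$$\cM g(t)=(2\pi)^{-1/2}\int\tilde g(u)e^{-itu}\,du.$$
This is an isometry. Fix $\phi_0\in C_c^\infty(-1,1)$ of $L^2$ norm one. For $U\ge1$ let $\phi(v)=U^{1/2}\phi_0(Uv)$. The windowed transform
$$Vg(u,t)=(2\pi)^{-1/2}\int\tilde g(v)\phi(v-u)e^{-itv}\,dv$$
is an isometry into $L^2(\mathbb R^2)$. With $\hat\phi$ the unitary Fourier transform,
\begin{equation}\label{eq:marg}
\int|Vg|^2dt=\int|\tilde g(v)\phi(v-u)|^2dv,\quad\int|Vg|^2du=|\cM g|^2*|\hat\phi|^2,\quad|Vg|\le|\cM g|*|\hat\phi|.
\end{equation}
Let $g$ be supported in a fixed compact subset of $(0,\infty)$, with $\|g\|_2\le1$. Using $e^v=e^u+e^u(v-u)+O(U^{-2})$ and Plancherel's theorem in $t$, we get
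\begin{equation}\label{eq:mod}
V\big(e(Qy)g(y)\big)(u,t)=e^{i\vartheta(u)}\,Vg(u,t-2\pi Qe^u)+\mathrm{err},\qquad\|\mathrm{err}\|_2\ll Q/U^2,
\end{equation}
for a real function $\vartheta$.

\section{Absolute Convergence}

\subsection{A Sufficient Condition}

\begin{Theorem}\label{thm:suff}
Let $X$ be regular and $0\le\theta<\frac12$. If $R_\lambda<q^{-\theta}|\lambda|$, then $X_\lambda$ is $\theta$-summable.
\end{Theorem}
\begin{proof}
Choose $R'>R$ and $s\in(\frac12+\theta,1)$ with $q^{s-1/2}R'<|\lambda|$. On $[1,q^{D+2}]$ let $G_m$ be the piecewise linear interpolant of $F$ at the points $n/q^m$. Its increments are $\Delta F_{-m}(n)$. By (\ref{eq:lag}) and Lemma~\ref{lem:Y}, their $\ell^2$ norm is $O(\delta_m)$, where $\delta_m=(R'/|\lambda|)^m$. Hence $G=G_{m+1}-G_m$ satisfies
$$\|G\|_\infty\ll\delta_m,\qquad\|G\|_2\ll q^{-m/2}\delta_m,\qquad\|G'\|_2\ll q^{m/2}\delta_m.$$
Its Sobolev $H^s$ norm is therefore $O(q^{m(s-1/2)}\delta_m)$. So $G_m$ converges, uniformly and in $H^s$, to an extension of $F$. Smooth multipliers and changes of variable preserve $H^s$ locally, so $\Phi_{\lambda,k}\in H^s(\mathbb R/\mathbb Z)$. The Cauchy--Schwarz inequality finishes the proof.
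\end{proof}

\subsection{Two Necessary Conditions}

\begin{Lemma}\label{lem:nec}
Let $X_\lambda$ be $\theta$-summable. Then
\begin{enumerate}
\item every eigenvalue $\mu$ of every $A_r$ has $|\mu|<|\lambda|$ and $|\mu|\le q^{-\theta}|\lambda|$;
\item every eigenvalue $\mu$ of $\sum_rA_r$ has $|\mu|<\sqrt q\,|\lambda|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Z_rf(x)=f(\frac{r+x}q)$, acting on $\mathcal V$ modulo constants. Each member of $\cY$ is a finite sum of sequences $n\mapsto\Lambda(F_i(n+\cdot))$, where $\Lambda$ is a linear functional that kills constants. Moreover $F_i(qn+r+\cdot)=Z_rF_{i+1}(n+\cdot)$. By (\ref{eq:lag}), the spectral radii of $E_r$ and $\sum_rE_r$ on $\cY$ are at most $|\lambda|$ times those of $Z_r$ and $\sum_rZ_r$. Members of $\mathcal V$ are continuous and $\theta$-H\"older, so $Z_r^m\to0$ and $\|Z_r^m\|\ll q^{-\theta m}$. This proves the first claim.

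For the second, write $\hat f(\xi)=\int_0^1f(x)e(-\xi x)dx$. For smooth $\omega$ and fixed $n$, van der Corput's derivative tests \cite[Ch.~V]{Zy} bound $\int_0^1\omega(x)(n+x)^{it}e(-\xi x)dx$ by $O(|\xi|^{-1/2})$ if $|t|\asymp|\xi|$, and by $O(|\xi|^{-1})$ otherwise. Inserting the Fourier series into (\ref{eq:F}) gives
$$\sum_mq^{m/2}|\hat f(q^mk)|<\infty\qquad(f\in\mathcal V,\ k\in\mathbb Z\setminus\{0\}).$$
If $f$ is an eigenvector of $\sum_rZ_r$ with eigenvalue $\mu$, then $\hat f(q^mk)=(\mu/q)^m\hat f(k)$. Also $\hat f(k)\neq0$ for some $k\ne0$. Hence $|\mu|<\sqrt q$.
\end{proof}

\begin{Theorem}\label{thm:flat}
Let $X$ be flat. Then $X_\lambda$ is $0$-summable if and only if $R_\lambda<|\lambda|$.
\end{Theorem}
\begin{proof}
Theorem~\ref{thm:suff} gives one direction. For the other, $\Delta X_\lambda$ is flat. A character with one non-zero entry has norm less than $|\lambda|$ by Lemma~\ref{lem:nec}(1). A constant character $(c,\dots,c)$ gives the eigenvalue $qc$ of $\sum_rA_r$, so $\sqrt q\,|c|<|\lambda|$ by Lemma~\ref{lem:nec}(2). Now apply Lemma~\ref{lem:Y}.
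\end{proof}

\section{Mellin Transforms of Digital Exponential Sums}

Throughout this section $N=q^m\to\infty$, the digits of $n$ are $n_0,n_1,\dots$, and $\chi\in\mathbb C^q$ is a unit vector with at least two non-zero entries.

\begin{Definition}
A unit vector $b=(b_n)_{N\le n<qN}$ is \emph{$(\chi,\eps)$-pure} if
$$b_n=\gamma(n)\prod_{i\le l<m-i}\chi_{n_l},\qquad i=\lceil\eps m\rceil,$$
where $\gamma(n)$ does not depend on the digits in the \emph{pure positions} $i\le l<m-i$.
\end{Definition}

Fix $\omega\in C_c^\infty(0,\infty)$. For a pure vector $b$ put
$$g(y)=\omega(y)\sum_nb_ne(ny).$$
We normalize $\sup_y\sum_{j\in\mathbb Z}|\omega(y+j)|^2\le1$. Then multiplication by $\omega$ maps $L^2(\mathbb R/\mathbb Z)$ to $L^2(0,\infty)$ with norm at most one. Our aim is to show that $\cM g$ cannot concentrate on a small set.

\subsection{Two Properties of Pure Vectors}

The first property is a form of Szeg\H o's prediction theorem.

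\begin{Lemma}\label{lem:pred}
For each $\delta>0$ there are an integer $s$ and a polynomial $\psi(y)=1+\sum_{k=1}^{k_0}\psi_ke(ky)$ such that $\|\psi(q^ly)g(y)\|_2\le\delta$ whenever $l,\dots,l+s-1$ are pure positions.
\end{Lemma}
\begin{proof}
Let $\Xi(y)=\sum_r\chi_re(ry)$. The function $|\Xi|^2$ has mean one and is not constant, so $\log|\Xi|$ has negative mean. Choose a real trigonometric polynomial $p\ge\log|\Xi|$ with mean $\mu<0$. Write $p=\mu+\Re p_+$, where $p_+$ has only positive frequencies. Then $|e^{-p_+}\Xi|\le e^\mu$. A long truncation $\psi_*$ of the series of $e^{-p_+}$ has constant term one and satisfies $|\psi_*\Xi|\le e^{\mu/2}$.

Take $\psi(y)=\prod_{j<s}\psi_*(q^jy)$. The sum $\sum b_ne(ny)$ is $\prod_{j<s}\Xi(q^{l+j}y)$ times a polynomial of $L^2$ norm one. So the norm in question is at most $e^{s\mu/2}$.
\end{proof}

The second is an uncertainty principle: high and low digits cannot both be concentrated.

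\begin{Lemma}\label{lem:cell}
Let $c>10\eps$ and $U=N^{1/2}$. Let $S=q^k$ satisfy $N^{c/9}\le S\le N^{1/2-c/9}$. Then $g=g_1+g_2$, where $\|g_2\|_2=o(1)$ and
$$\iint_{e^u\in I,\ t\in w}|Vg_1|^2\,du\,dt\ll N^{3\eps}/S$$
for all intervals $I,w$ with $|I|\le1/S$ and $|w|\le N/S$.
\end{Lemma}
\begin{proof}
For a word $v$ of length $k-i$, let $\chi_v$ be the product of the corresponding entries of $\chi$. Put $H=-(k-i)\sum_r|\chi_r|^2\log|\chi_r|^2$. Call $v$ typical if $e^{-H}N^{-\eps}\le|\chi_v|^2\le e^{-H}N^\eps$. There are at most $e^HN^\eps$ typical words. By the law of large numbers they carry $1-o(1)$ of $\sum|\chi_v|^2$.

Define $g_1$ by keeping those $n$ whose digit words in positions $[i,k)$ and $[m-k,m-i)$ are both typical. Then $\|g-g_1\|_2=o(1)$. Split $g_1=\sum_Bg_B$ according to the value $B=\lfloor nS/N\rfloor$. Apart from $\omega$ and a phase, $g_B$ is a product of four factors:
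\begin{itemize}
\item the coefficient of the upper typical word, whose squared modulus is at most $e^{-H}N^\eps$;
\item a sum over the lower typical words, whose squared modulus is at most $e^HN^\eps$;
\item a sum over the lowest $i$ digits, whose squared modulus is at most $q^i\ll N^\eps$;
\item $\prod_{k\le l<m-k}\Xi(q^ly)$, which has period $1/S$ and mean square one.
\end{itemize}
So $\int|g_B|^2\ll N^{3\eps}/S$ over any interval of length $O(1/S)$.

Since $N/S\ge N^{1/2+c/9}$, repeated integration by parts shows that $V(\omega(y)e(ny))(u,t)=O(N^{-A})$ for every $A$, unless $|2\pi ne^u-t|\le N/S$. Thus only $O(1)$ values of $B$ matter on $I\times w$. The first identity in (\ref{eq:marg}) completes the proof.
\end{proof}

\subsection{An Entropy Lemma}

Let $h$ denote differential entropy, and let $Z$ be an independent standard normal variable. The following lemma is proved in Appendix~\ref{app}.

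\begin{Lemma}\label{lem:shear}
Fix $0<c<1$ and $C\ge1$. For each $N$ let $\rho$ and $P\le C\rho$ be probability measures on the strip of points $(y,t)\in[0,C]\times\mathbb R$. Let $S,T,T'$ be powers of $q$ with $N^c\le S\le N$ and $N^c\le T'/T\le N$. Assume the following.
\begin{enumerate}
\item[(a)] For each $\delta>0$ there are $k_0$ and $C_\delta$ with this property. For large $N$ and every power $Q$ of $q$ in $[T,ST']$, there are disjoint sets $\Omega_1,\dots,\Omega_{k_0}$ of total $P$-measure at least $1-\delta$, such that the image of $P|_{\Omega_k}$ under $(y,t)\mapsto(y,t-2\pi kQy)$ is at most $C_\delta\rho$.
\item[(b)] Under $P$, the coordinate $t$ lies in a union of $\mathcal N$ intervals $w$ of length $T$. For each of them and every interval $I$ of length $1/S$, we have $P(I\times w)\le N^{-c}/\mathcal N$.
\end{enumerate}
Then, under $P$, $\;h(t+T'Z)-h(t+TZ)=o(\log N)$.
\end{Lemma}

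\subsection{Non-Concentration}

\begin{Theorem}\label{thm:spread}
For each $0<c<1$ there is $\eps>0$ with the following property. For each $N$ let $b$ be $(\chi,\eps)$-pure, and let $W$ be a union of at most $N^{1-c}$ intervals $[k,k+1)$, $k\in\mathbb Z$. Then $\int_W|\cM g|^2\to0$.
\end{Theorem}
\begin{proof}
Put $K=\lceil100/c\rceil$, and take $\eps$ to be a sufficiently small multiple of $c/K$. Let $d\nu=|\cM g|^2dt$. Suppose that $\nu(W)\gg1$ along a subsequence. We pass to further subsequences freely.

\emph{Choosing a scale.} Discard the unit intervals of $W$ with mass below $N^{-1+c-\eps}$; they carry $o(1)$ in total. For $0\le j\le K$ let $T_j=q^{\lfloor jm/K\rfloor}$, and call the intervals $[kT_j,(k+1)T_j)$ the $j$-windows. By pigeonholing, we shrink $W$ to a union of unit intervals, still with $\nu(W)\gg1$, so that every $j$-window $w$ meeting $W$ satisfies
$$N^{-\beta_j-\eps}<\nu(w)\le N^{-\beta_j}.$$
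Here $\beta_0\ge\cdots\ge\beta_K\ge0$ are fixed multiples of $\eps$.

Put $\iota_j=1-j/K-\beta_j$. Then $\iota_0\ge c-\eps$, $\iota_K\le0$ and $\iota_j-\iota_{j+1}\le1/K$. Following the last descent of $\iota_j$ through $c/2$ down to $c/4$, we find a $j$ with
\begin{equation}\label{eq:j}
c/4\le\iota_j\le c/2,\qquad\iota_j-\iota_{j+1}\ge c/(8K).
\end{equation}
It follows that $c/3\le j/K\le1-c/4$. Put $T=T_j$, $T'=T_{j+1}$ and $U=\min(T,N^{1/2})$. Let $S$ be a power of $q$ with $S\asymp\min(T,N/T)N^{-c/8}$. Then
\begin{equation}\label{eq:scales}
S\gg N^{c/8},\qquad T\gg N^{c/3},\qquad ST'\ll U^2N^{-c/16}.
\end{equation}

\emph{The measures.} Define $g^*$ by $\cM g^*=1_W\cM g$. Let $\rho$ be the law of $(y,t)=(e^u,t)$ under the normalized density $|Vg|^2$. Since $\iint|Vg||Vg^*|\ge\langle g,g^*\rangle=\nu(W)$, the Cauchy--Schwarz inequality shows that $\min(|Vg|^2,|Vg^*|^2)$ has mass $\gg1$.

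Remove from this density the points with $\mathrm{dist}(t,W)>TN^\eps$. If $T>N^{1/2}$, also remove those with $|Vg|>2|Vg_1|$, where $g_1$ comes from Lemma~\ref{lem:cell}. By (\ref{eq:marg}) and $\|g_2\|_2=o(1)$, this removes mass $o(1)$. Let $P$ be the law given by the normalized remainder.

Under $P$, the coordinate $t$ lies in $\mathcal N\ll N^{\beta_j+2\eps}$ of the $j$-windows. By (\ref{eq:marg}), every interval of length $T'$ has probability $O(N^{-\beta_{j+1}})$. Therefore
$$h(t+TZ)\le\log(\mathcal NT)+O(1),\qquad h(t+T'Z)\ge\log(T'N^{\beta_{j+1}})-O(1).$$
The difference is at least $(\iota_j-\iota_{j+1}-2\eps)\log N-O(1)\gg\log N$. We get a contradiction by checking the hypotheses of Lemma~\ref{lem:shear}, with a smaller constant in place of $c$.

\emph{Hypothesis (a).} Let $Q\in[T,ST']$ be a power of $q$. By (\ref{eq:scales}), Lemma~\ref{lem:pred} applies with $q^l=Q$, and $Q=o(U^2)$. So (\ref{eq:mod}) gives
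$$|Vg(u,t)|\le\sum_{k=1}^{k_0}|\psi_k|\,|Vg(u,t-2\pi kQe^u)|+E(u,t),\qquad\|E\|_2\le\delta+o(1).$$
The set where $E>|Vg|/2$ has $P$-measure $O(\delta^2)$. At every other point some $k$ satisfies $|Vg(u,t)|\ll_\delta|Vg(u,t-2\pi kQe^u)|$. Let $\Omega_k$ be the set where $k$ is the least such index. Shears preserve $du\,dt$, so (a) follows.

\emph{Hypothesis (b).} Suppose first that $T\le N^{1/2}$, so that $U=T$. A $j$-window $w$ contains at most $N^{\beta_0-\beta_j+\eps}\ll TN^{-c/2+2\eps}$ unit intervals of $W$. By (\ref{eq:marg}) and the Cauchy--Schwarz inequality,
$$|Vg^*|^2\ll T^{-1}\sup_w\Big(\int_{W\cap w}|\cM g|\Big)^2\ll N^{-\beta_j-c/2+2\eps}.$$
Multiplying by $T/S\asymp N^{c/8}$ bounds $P(I\times w)$. If instead $T>N^{1/2}$, then Lemma~\ref{lem:cell} gives
$$P(I\times w)\ll N^{3\eps}/S\ll N^{-\beta_j-\iota_j+c/8+3\eps}.$$
By (\ref{eq:j}), in both cases $P(I\times w)\ll N^{-\beta_j-c/8+3\eps}$. This is at most $N^{-c/10}/\mathcal N$ for large $N$.
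\end{proof}

\section{The Threshold for Triangular Sequences}

In this section $X$ is triangular and $R>0$. We take the $A_r$ upper triangular. The sum $\sum_{q^m\le n<q^{m+1}}\|\ba(n)\|^2$ is a linear recurrence sequence in $m$. So for some integer $d\ge0$ it is $O(m^dR^{2m})$ but not $o(m^dR^{2m})$. Say that $a\in\cY$ has \emph{full order} if $\sum_{q^m\le n<q^{m+1}}|a(n)|^2$ is not $o(m^dR^{2m})$. The sequence $\Delta X_\lambda$ generates $\cY$, so it has full order.

\subsection{Finding a Pure Vector}

\begin{Lemma}\label{lem:test}
Let $a\in\cY$ have full order. There is a unit vector $\chi$, proportional to a character of norm $R$, with the following property. For every $\eps>0$ and infinitely many $m$, some $(\chi,\eps)$-pure vector $b$ satisfies $|\sum_na(n)\bar b_n|\gg_\eps m^{d/2}R^m$.
\end{Lemma}
\begin{proof}
For $q^m\le n<q^{m+1}$ we have $a(n)=\mathbf uA_{n_0}\cdots A_{n_{m-1}}\ba(n_m)$ for a fixed row vector $\mathbf u$. View these values as a tensor $a^{(m)}$ with one factor for each digit. For a unit vector $\chi$ and $m=i+s+i'$, let $\Theta_\chi(i,s,i')$ be the squared norm of the projection of $a^{(m)}$ onto the tensors having the factor $\chi^{\otimes s}$ in positions $[i,i+s)$. With $B=\sum_r\bar\chi_rA_r$,
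$$\Theta_\chi(i,s,i')=\sum_{r=1}^{q-1}(\mathbf u\otimes\bar{\mathbf u})\,\cE^i(B\otimes\bar B)^s\cE^{i'}\big(\ba(r)\otimes\overline{\ba(r)}\big).$$
The spectral radius of $B$ is at most $R$, with equality only if $\chi$ is proportional to a character of norm $R$. So for large arguments $R^{-2m}\Theta_\chi$ is a finite sum of terms
\begin{equation}\label{eq:term}
z_1^iz_2^sz_3^{i'}\,p(i,s,i'),\qquad|z_1|,|z_2|,|z_3|\le1,
\end{equation}
with distinct triples $(z_1,z_2,z_3)$ and polynomials $p$.

Put $s=\lfloor m/(D+2)\rfloor$, and choose $D$ disjoint groups of $s$ consecutive positions inside $[s,m-s)$. Let $\Pi_j$ be the orthogonal projection, acting on the $j$th group, onto the span of the $s$th tensor powers of the characters. Each term in the expansion of a product of triangular matrices uses at most $D-1$ off-diagonal entries, so it uses none in some group. Hence $\prod_j(1-\Pi_j)a^{(m)}=0$. As the $\Pi_j$ commute, $\|a^{(m)}\|^2\le\sum_j\|\Pi_ja^{(m)}\|^2$.

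Tensor powers of pairwise non-proportional unit vectors are asymptotically orthonormal. So for some normalized character $\chi$ we have $\Theta_\chi\gg m^dR^{2m}$ along a sequence with $i,s,i'\gg m$. For this $\chi$, some term (\ref{eq:term}) has $|z_1|=|z_2|=|z_3|=1$ and $\deg p\ge d$. In particular $\chi$ is proportional to a character of norm $R$.

That term is a fixed linear combination of translates of $R^{-2m}\Theta_\chi$, being its projection on a joint generalized eigenspace of the three shifts. Choose positive $x_1,x_2,x_3$ with $x_1,x_3<\eps x_2/2$ at which the top homogeneous part of $p$ does not vanish. Within bounded distance of every large multiple of $(x_1,x_2,x_3)$ there is then a triple with $\Theta_\chi\gg_\eps m^dR^{2m}$. Take $b$ to be the normalized projection for this triple.
\end{proof}

\subsection{The Converse}

\begin{Theorem}\label{thm:main}
Let $X$ be triangular and $0\le\theta<\frac12$. If $R_\lambda>q^{-\theta}|\lambda|$, then $X_\lambda$ is not $\theta$-summable. In particular, if $R_\lambda>|\lambda|$ for some $\lambda\ne0$, then $X$ has no absolutely convergent formula.
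\end{Theorem}
\begin{proof}
Suppose that $X_\lambda$ is $\theta$-summable. Then $F$ is continuous. By Lemma~\ref{lem:nec}(1), each character of norm $R$ has at least two non-zero entries.

\emph{A test function.} Finitely many real functions $\ell\in C_c^\infty(0,1)$ of mean zero separate $\mathcal V$ modulo constants. Since $\Delta X_\lambda$ has full order, so does
$$a(n)=\int_0^1F(n+x)\ell(x)\,dx$$
for one of them. Take $\chi$ from Lemma~\ref{lem:test}. Fix $0<c<1$, and take $\eps$ from Theorem~\ref{thm:spread}, valid for both $\chi$ and $\bar\chi$. Let $m$ and $b$ be as in Lemma~\ref{lem:test}, and let $N=q^m$. Fix $\zeta\in C_c^\infty(1/q,q^2)$ equal to one on $[1,q]$, and put
$$f_m(x)=\zeta(x)\big(F(Nx)-F(N)\big),\quad\eta(x)=N^{1/2}\sum_n\bar b_n\ell(Nx-n),\quad\Lambda=m^{d/2}R^mN^{-1/2}.$$
Then $\|\eta\|_2\ll1$. By Parseval's identity there is a constant $c_1>0$ with
\begin{equation}\label{eq:pair}
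c_1\Lambda\le\Big|\int f_m\eta\Big|\le\int|\cM f_m(t)|\,|\cM\eta(-t)|\,dt.
\end{equation}

We claim that $\int_W|\cM\eta(-t)|^2dt\to0$ for sets $W$ as in Theorem~\ref{thm:spread}. The function $|\cM\eta|^2$ is the spectral density of $\eta$ under the unitary group of dilations, and the Fourier transform inverts dilations. So $|\cM\eta(-t)|^2$ is the sum of the corresponding densities of $\hat\eta$ on the two half-lines. Up to dilation and conjugation, these two restrictions are $\hat\ell(-y)\sum b_ne(ny)$ and $\hat\ell(-y)\sum\bar b_ne(ny)$ for $y>0$. Since $\hat\ell$ is a Schwartz function vanishing at $0$, it can be approximated on $(0,\infty)$ by functions $\omega\in C_c^\infty(0,\infty)$ in the norm $\sup_y(\sum_j|\omega(y+j)|^2)^{1/2}$. Theorem~\ref{thm:spread} now gives the claim.

\emph{Low frequencies.} Write $F(Nx)-F(N)=G+E$, where $G$ is the piecewise linear interpolant at the points $n/N$. On the support of $\zeta$, the definition of $d$ gives $\|E\|_2\ll\Lambda$ and $\|G'\|_2\ll N\Lambda$. As $G(1)=0$,
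\begin{equation}\label{eq:sob}
\int|\cM f_m|^2\min\big(1,(1+t^2)/N^2\big)\,dt\ll\Lambda^2.
\end{equation}
For fixed $k\ge1$, (\ref{eq:lag}) gives $f_m=\sum_ic_i(k)f_{m-k+i}$. Applying (\ref{eq:sob}) to each term yields
$$\int_{|t|\le Nq^{-k}}(1+t^2)|\cM f_m|^2dt\ll N^2\Lambda^2k^{2D}\Big(\frac{|\lambda|^2}{qR^2}\Big)^k,$$
with a constant independent of $k$. Also $\eta$ is the derivative of a function of norm $O(1/N)$ supported in $[1,q]$, so $\int|\cM\eta|^2(1+t^2)^{-1}dt\ll N^{-2}$. Since $qR^2>|\lambda|^2$, we can fix $k$ so that the range $|t|\le Nq^{-k}$ contributes at most $c_1\Lambda/2$ to (\ref{eq:pair}).

\emph{High frequencies.} Let $J$ run over the unit intervals in $|t|\ge Nq^{-k}$, and put $L=\sum_J\sup_J|\cM f_m|$. By (\ref{eq:F}), each $\cM(\zeta F_i)$ is a finite sum of series $\sum_jc_j\Psi(t-2\pi j/\log q)$, with $\Psi$ Schwartz and $\sum(1+|j|)^\theta|c_j|<\infty$. Hence (\ref{eq:lag}) gives
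$$L\ll m^D|\lambda|^mN^{-\theta}.$$
Let $W$ be the union of those $J$ on which the supremum exceeds $L/N^{1-c}$. There are at most $N^{1-c}$ of them. By (\ref{eq:sob}) and the claim, $W$ contributes $o(\Lambda)$ to (\ref{eq:pair}). On the remaining intervals $\int|\cM f_m|^2\le L^2/N^{1-c}$.

Therefore $\Lambda\ll LN^{-(1-c)/2}$, that is, $R^m\ll m^D|\lambda|^mq^{m(c/2-\theta)}$ for infinitely many $m$. Since $c$ is arbitrary, $R\le q^{-\theta}|\lambda|$, a contradiction.
\end{proof}

\section{Recurrences and Weighted Digital Sums}

We now prove the statements (A), (B) and (C). Here $q=2$. Dividing a sequence by $n$ does not change its periodic functions.

\subsection{Multidimensional Divide-and-Conquer}

\begin{Theorem}
Let $k\ge2$ and $\lambda=\alpha+\beta$. The solution $f^k$ of (\ref{eq:mdc}) has an absolutely convergent formula if $\Re(\alpha\bar\beta)>0$ and $|\lambda|>\sqrt2$. If $\alpha\ne\beta$ and $\lambda\notin\{0,1,2\}$, it has none when $\Re(\alpha\bar\beta)<0$ or $|\lambda|\le\sqrt2$.
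\end{Theorem}
\begin{proof}
The recurrence gives
$$(E_0-\lambda)f^k=E_0f^{k-1}+2n-1,\qquad E_r\Delta f^k=\chi_r\Delta f^k+E_r\Delta f^{k-1}+1,$$
where $\chi=(\beta,\alpha)$. So $\Delta f^k$ is triangular, with characters among $\chi$ and $(1,1)$. For $\lambda\notin\{0,1\}$, induction shows that $f^k$ is its $\lambda$-component $f^k_{(\lambda)}$ plus a linear function. Hence $R_\lambda^2\le\max(|\alpha|^2+|\beta|^2,2)$, and Theorem~\ref{thm:suff} gives the first assertion.

For the second, $(E_0-\lambda)^{k-2}f^k_{(\lambda)}=\lambda^{k-2}f^2_{(\lambda)}$. So $\cY$ contains $a=\Delta f^2_{(\lambda)}=\Delta f^2-2/(2-\lambda)$. This sequence satisfies
$$E_0a=\beta a+\kappa,\qquad E_1a=\alpha a-\kappa,\qquad\kappa=\frac{\beta-\alpha}{2-\lambda}\neq0.$$
It is not constant, since adding the two relations would give $a=0$ and then $\kappa=0$. Thus both characters occur. Apply Theorem~\ref{thm:main} to $\chi$, and Lemma~\ref{lem:nec}(2) to $(1,1)$.
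\end{proof}

\subsection{Weights by Position}

Let $w(t)=p(t)z^t$ with $p\neq0$ and $z\ne0$, and put $w^+(t)=w(t+1)$.

\begin{Theorem}
$TS_w$ has an absolutely convergent formula if and only if $|z|>2^{-3/2}$.
\end{Theorem}
\begin{proof}
We have $S_w(2n+r)=2S_{w^+}(n)+rw(0)$. So $S_w$ is flat, with characters among $(2z,2z)$ and $(1,1)$. The sum $X^w=nTS_w$ satisfies $E_0X^w=4X^{w^+}+w(0)n$. Hence it is its $4z$-component plus $cn$, for a constant $c$.

The space $\cK(S_w-c)$ contains the constants $(E_1-E_0)E_0^tS_w=2^tw(t)$ and a non-constant sequence. So both characters occur, and $R_{4z}=\sqrt2\max(2|z|,1)$. Now apply Theorem~\ref{thm:flat}.
\end{proof}

\subsection{Weights by Rank}

\begin{Theorem}
$TW_w$ has an absolutely convergent formula if $\Re z>0$ and $|z|<\sqrt{15}$. It has none if $\Re z<0$ or $|z|>\sqrt{15}$.
\end{Theorem}
\begin{proof}
Let $v(n)$ be the binary digit sum. Then $W_w(2n+r)=2W_w(n)+rw^+(v(n))$. So $W_w$ is triangular, with characters among $(2,2)$ and $(1,z)$. Put $X=nTW_w$ and $U_w(n)=\sum_{0\le j<n}w(v(j))$. Then
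$$E_0X=4X+U_{w^+},\qquad E_0U_w=U_{w+w^+}.$$
If $z=3$, then $X=X_4$ and $R_4\le\sqrt{10}<4$, so Theorem~\ref{thm:suff} applies.

Otherwise choose $\tilde w(t)=\tilde p(t)z^t$ with $\deg\tilde p=\deg p$ and $\tilde w^+-3\tilde w=w^+$. The two components of $X$ are $X_{1+z}=U_{\tilde w}$ and $X_4=X-U_{\tilde w}$. If $z=-1$, then $X_0\ne0$ and no formula exists. For $z\neq-1$ we have $\Delta X_{1+z}=(E_0-2)\Delta X_4=\tilde w(v(n))$. Hence
$$R_{1+z}^2=1+|z|^2,\qquad1+|z|^2\le R_4^2\le\max(8,1+|z|^2).$$
Compare these with $|1+z|^2$ and $16$, and apply Theorems~\ref{thm:suff} and~\ref{thm:main}.
\end{proof}

Taking $\alpha=\beta=1$ and $z=1$ recovers the three formulae of \cite{CFGL}. The coefficient of the highest logarithm is constant in each, because the corresponding eigenvector of $E_0$ is a power of $n$. For instance, if $w(t)=t^M$ with $M\ge1$, then $(E_0-2)^MU_{\tilde w}=-M!\,n/2$. So the coefficient of $(\log_2n)^M$ in $TW_w$ is $-2^{-M-1}$.

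\section{Conclusion}

For triangular sequences, absolute convergence of the periodic fluctuations is decided by comparing $R_\lambda$ with $|\lambda|$, unless the two are equal. When $1<|\lambda|/R_\lambda<\sqrt q$, Theorems~\ref{thm:suff} and~\ref{thm:main} also show that $\log_q(|\lambda|/R_\lambda)$ is the exact supremum of the exponents $\theta$ for which the series are $\theta$-summable.

We expect that $R_\lambda<|\lambda|$ is necessary for every regular sequence, but two cases remain open. The first is equality for sequences that are not flat, such as the boundary of the half-disc in (C). Our entropy estimate loses a factor $N^{o(1)}$, which is too much there. The second is that of non-triangular sequences. For the Rudin--Shapiro sums \cite{BEM} the underlying spectrum is absolutely continuous, so no analogue of Lemma~\ref{lem:pred} is available.

\appendix
\section{Proof of Lemma \ref{lem:shear}}\label{app}

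We use two standard facts \cite{CT}. Pinsker's inequality says that the squared $L^1$ distance between a joint law and the product of its marginals is at most twice the mutual information. De Bruijn's identity says that $\frac d{d\sigma}h(t+\sigma Z)=\sigma\,\mathcal J(t+\sigma Z)$, where the Fisher information $\mathcal J(t+\sigma Z)$ is non-increasing in $\sigma$.

Choose an integer $r$ with $6\le q^{cr/4}$. Fix a small $\delta>0$ and take $k_0$ from (a). Then choose integers $L_1$ and $L$ with
$$q^{L_1}\ge2\pi k_0/\delta,\qquad q^{L}\ge\delta^{-2}q^{L_1+r}.$$
Implied constants may depend on $q,c,C$. Terms $o(1)$ may also depend on $\delta$.

Let $\mathsf B$ be an independent Brownian motion. Put $t_j=t+\mathsf B(q^{2j})$ and $y_i=q^{-i}\lfloor q^iy\rfloor$. ``On average'' refers to the uniform average over
$$L_1\le i<\log_qS,\qquad\log_qT\le j<\log_qT'.$$
Call $(y_i,t_{j+L})$ the \emph{frame}. Given a measure for $(y,t)$, call the conditional law of $(y_{i+L},t_j)$ given the frame its \emph{picture}. Distances between laws are in $L^1$.

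\medskip\noindent\emph{Step 1: the pictures of $\rho$ are nearly products.} By the Markov property, the conditional mutual information of $y_{i+L}$ and $t_j$ given the frame is
$$H(y_{i+L}\mid y_i,t_{j+L})-H(y_{i+L}\mid y_i,t_j).$$
For fixed $i$, the sum over $j$ telescopes and is at most $L^2\log q$. By Pinsker's inequality, the expected distance of the picture from the product of its marginals is $o(1)$ on average.

\medskip\noindent\emph{Step 2: dominated measures have nearly the same pictures.} Let $\sigma\le C'\rho$ have density $f$. Let $\mathcal G_{i,j}$ be generated by $y_i,t_j,t_{j+1},\dots$. The distance between the pictures of $\sigma$ and $\rho$, integrated against $\sigma$, equals
$$\EE_\rho\big|\EE_\rho(f\mid\mathcal G_{i+L,j})-\EE_\rho(f\mid\mathcal G_{i,j+L})\big|.$$
Along a line $i+j=\mathrm{const}$ these are $L$-step increments of one bounded martingale, so their squares sum to at most $LC'^2$. There are $O(\log N)$ lines and $\gg\log^2N$ pairs. Hence the distance is $o(1)$ on average, even if $\sigma$ depends on $i+j$.

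\medskip\noindent\emph{Step 3: approximate translation invariance.} Take $Q=q^{i+j-L_1}$ in (a). Put $\kappa=-2\pi kQ$, so that $|\kappa|q^{-i}\le\delta q^j$. Let $P_k=P|_{\Omega_k}$, and let $P_k'$ be its sheared image. Let $\pi$ and $\beta$ be the two marginals of the picture of $P$; we identify $\beta$ with its density.

Apply Step 2 to $P$, $P_k$ and $P_k'$. On average, the picture of $P_k$ is within $o(1)$ of $\pi\otimes\beta$, and the picture of $P'_k$ is within $o(1)$ of a product.

Next compare the law of $(y_{i+L},t_j,t_{j+L})$ under $P_k'$ with the law under $P_k$ of
$$(y_{i+L},\ t_j+\kappa y_{i+L},\ t_{j+L}+\kappa y_i).$$
Given $(y,t)$, they differ by shifts of two independent Gaussians. The first has standard deviation $q^j$ and is shifted by at most $|\kappa|q^{-i-L}$. The second has standard deviation $\asymp q^{j+L}$ and is shifted by at most $|\kappa|q^{-i}$. So the two laws are within $O(q^{-L})P(\Omega_k)$ of each other.

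The pair $(y_i,t_{j+L}+\kappa y_i)$ carries the same information as the frame. Hence the image of $\pi\otimes\beta$ under $(x,s)\mapsto(x,s+\kappa x)$ is close to a product, with the same error in $P_k$-mean. The quantity
$$\Gamma_k=\iint\big\|\beta(\cdot-\kappa(x-x'))-\beta\big\|_1\,d\pi(x)\,d\pi(x')$$
is at most four times the distance of that image from any product law. Therefore, on average,
\begin{equation}\label{eq:Gamma}
\sum_k\EE_P[1_{\Omega_k}\Gamma_k]\ll q^{-L}+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: spread frames are smooth.} Given $(y,t,t_{j+L})$, the variable $t_j$ is Gaussian with variance $\asymp q^{2j}$. So $\beta$ is a mixture of such Gaussians, and $q^j\|\beta'\|_1\ll1$ and $q^{2j}\|\beta''\|_1\ll1$.

Call a frame \emph{spread} if every closed interval of length $2q^{-i-r}$ has $\pi$-measure at most $1-\delta$. In a spread frame, independent $x,x'$ satisfy $|x-x'|>q^{-i-r}$ with probability at least $\delta$. The shift $s=\kappa(x-x')$ then has $q^{j-L_1-r}\le|s|\le\delta q^j$. Taylor's formula gives
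$$\|\beta(\cdot-s)-\beta\|_1\ge|s|\,\|\beta'\|_1-\tfrac12s^2\|\beta''\|_1.$$
So in a spread frame $q^j\|\beta'\|_1\le\delta^{-1}q^{L_1+r}\Gamma_k+O(\delta)$ for every $k$. By (\ref{eq:Gamma}) and the choice of $L$, on average and for large $N$,
\begin{equation}\label{eq:smooth}
\EE_P\big[1_{\rm spread}\,q^j\|\beta'\|_1\big]\ll\delta.
\end{equation}
This stays true if we average over $i=0,r,\dots,(n_0-1)r$ instead, where $n_0=\lfloor r^{-1}\log_qS\rfloor$. The finitely many $i<L_1$ contribute $o(1)$.

\medskip\noindent\emph{Step 5: there are many spread frames.} Fix $j$, and reveal $y_0,y_r,y_{2r},\dots,y_{n_0r}$ in turn, given $t_{j+L}$. At a frame that is not spread, there are three adjacent values of $y_{i+r}$ of total conditional probability more than $1-\delta$. Call the step an \emph{escape} if $y_{i+r}$ is none of them. The expected number of escapes is at most $\delta n_0$.

Put $J=\lfloor cn_0/8\rfloor$. Given $t_{j+L}$, the number of values of $y_{n_0r}$ reached with at most $2J$ spread frames and escapes in total is
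$$O(2^{n_0}3^{n_0}q^{2rJ})=O(S^{c/2}).$$
Each value accounts for at most $q^r$ intervals of length $1/S$. If $\gamma$ is the density of $\mathsf B(q^{2j+2L})$, then $\int\sup_{t\in w}\gamma(s-t)\,ds\ll1$ for each interval $w$ of length $T$. So by (b) these values have total probability $O(S^{c/2}N^{-c})=o(1)$. By Markov's inequality, with probability $1-O(\delta)$ there are fewer than $J$ escapes, and hence at least $J$ spread frames.

For $1\le l\le J$, stop at the $l$th spread frame, or at the end if there is none. This is a stopping time. Hence the density $p_j$ of $t_j$ is the expectation of $\beta$ at the stopped frame. By convexity and averaging over $l$,
$$q^j\|p_j'\|_1\le\frac1J\sum_{i=0,r,\dots,(n_0-1)r}\EE_P\big[1_{\rm spread}\,q^j\|\beta'\|_1\big]+O(\delta).$$
By (\ref{eq:smooth}), the average of $q^j\|p_j'\|_1$ over $j$ is $O(\delta)$.

\medskip\noindent\emph{Step 6: entropy.} The variable $\xi_j=q^jp_j'(t_j)/p_j(t_j)$ is a conditional expectation of a standard normal variable. So $\EE\xi_j^4\le3$, while $\EE|\xi_j|=q^j\|p_j'\|_1$. De Bruijn's identity and H\"older's inequality give
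$$0\le h(t_{j+1})-h(t_j)\ll\EE\xi_j^2\ll\big(q^j\|p_j'\|_1\big)^{2/3}.$$
Summing over $j$ gives $h(t+T'Z)-h(t+TZ)\ll\delta^{2/3}\log N$ for large $N$. As $\delta$ is arbitrary, the lemma follows. \qed

\end{document}
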